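# The Window of Chaotic Vibration of a Quarter-Car Model at Finite Damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quarter-car model with a softening spring, gravity and a Rayleigh damper is examined under harmonic road excitation, without treating the damping or the excitation as small. At every frequency chaos is shown to be confined to a bounded window of road amplitudes, and large amplitudes leave exactly one bounded solution. Both edges of the window are found exactly in the low-frequency limit. For the standard vehicle parameters an explicit chaotic region is obtained. At low frequency the whole window lies below the Melnikov amplitude.

## 1 Introduction

A vehicle with a nonlinear suspension can respond irregularly to a periodic road, and it is important to know for which road amplitudes this happens. Li *et al.* [1] studied the question for a quarter-car model with a hysteretic damper. Litak *et al.* [2] included gravity and derived a critical amplitude from the Melnikov integral along the resulting homoclinic orbit. Later studies treated heteroclinic orbits [3], noisy roads [4], resonances and period doubling [5], delayed feedback [6] and a second degree of freedom [7]. Their thresholds rest on perturbation expansions or simulations. The dimensionless cubic damping coefficient in [2] is about 2.69, so the Melnikov theorem does not decide whether that vehicle is chaotic.

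Rigorous results for related equations are available when the forcing is slow. Ai and Hastings [8] proved chaos in the undamped softening Duffing equation below the static fold load. Slow passage through a saddle connection is a known source of chaos [9], and slowly varying Hamiltonian systems have been treated by topological methods [10,11]. The fold load also appears in recent simulations of the double-well oscillator [12].

In the present paper the model of [2] is analysed with its damping as it stands. The single Melnikov amplitude is replaced by a lower and an upper critical amplitude, and both are shown to be sharp as the frequency tends to zero. The theorem is stated at the end of Section 3, and its hypothesis is verified for the vehicle of [2] in Section 4. The tools are classical: upper and lower solutions [13], used to pin transition layers in the spirit of [14], the sliding method [15], Morse decompositions [16] and normal hyperbolicity [17].

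## 2 The quarter-car model

The displacement $y=x-x_0$ of the body relative to a harmonic road $x_0$ of amplitude $A$ obeys [2]

$$m\ddot y+k_1y+k_2y^3+c_1\dot y+c_2\dot y^3=-mg-m\ddot x_0 .$$

The parameters are $m=240$ kg, $k_1=160000$ N/m, $k_2=-300000$ N/m³, $c_1=-250$ Ns/m and $c_2=25$ Ns³/m³. Put $\kappa=-k_2/k_1$ and $u=\sqrt\kappa\,y$, and measure time in units of $\sqrt{m/k_1}$. After a shift of time,

$$\mathcal N[u]:=\ddot u+\phi(\dot u)+u-u^3=f(t),\qquad \phi(v)=bv^3-av,\qquad f(t)=-\gamma+F\cos\Omega t. \tag{1}$$

Here $\Omega$ is the dimensionless frequency ($\Omega'$ in [2]), $T=2\pi/\Omega$ is the period, and $F=\sqrt\kappa A\Omega^2$. The coefficients $a=-c_1/\sqrt{k_1m}$, $b=c_2\sqrt{k_1/m^3}/\kappa$ and $\gamma=\sqrt\kappa\,mg/k_1$ satisfy

$$0.0403<a<0.0404,\qquad 1.434<b<1.435,\qquad 0.0201<\gamma<0.0202. \tag{2}$$

Until Section 4 we assume only $a,b>0$ and $\gamma\ge0$. We write $r=1/\sqrt3$, and $q_*=2/(3\sqrt3)$ for the local maximum of $u-u^3$.

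A solution is called *bounded* if $u$ and $\dot u$ are bounded on the whole time axis. The following device will be used repeatedly. If $w$ is a bounded $C^2$ function with supremum norm $\|w\|$, and $\vartheta>0$, then a maximum point $t'$ of $w(t)-\vartheta(t-t_*)^2$ satisfies

$$w(t')\ge w(t_*),\quad \vartheta(t'-t_*)^2\le2\|w\|,\quad \dot w(t')^2\le8\vartheta\|w\|,\quad \ddot w(t')\le2\vartheta. \tag{3}$$

Choose $R\ge1$ and $V>0$ with

$$R^3-R=F+\gamma,\qquad \phi(V)>q_*+2(F+\gamma). \tag{4}$$

Applying (3) to $\pm u$ with $\vartheta\to0$ gives $|u|\le R$ for every bounded solution. Also $|\dot u|<V$, since otherwise the speed would grow in backward time and $u$ would be unbounded.

The initial values of bounded solutions therefore form a compact invariant set of the Poincaré map. Let $h$ be the topological entropy of the map on this set. The system is called *chaotic* if $h>0$. The set contains every compact invariant set, so $h=0$ excludes all horseshoes.

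## 3 Critical Amplitude Analysis

### 3.1 Constant load

Replace $f(t)$ by a constant load $q$ with $|q|<q_*$:

$$\dot u=v,\qquad \dot v=-G(u)-\phi(v),\qquad G(u)=u-u^3-q. \tag{5}$$

There are saddles at $u_-<-r$ and $u_+>r$, and a source at $u_0\in(-r,r)$. By (3), bounded orbits lie in $u_-\le u\le u_+$. The system is symmetric under $(u,v,q)\to(-u,-v,-q)$. In $v>0$, orbits are graphs $v=p(u)$ with

$$pp'=-G(u)-\phi(p). \tag{6}$$

Let $\Gamma_q$ be the separatrix leaving $u_-$ with $v>0$. We call the load

- *turning* if $\Gamma_q$ meets $v=0$ before $u_+$;
- *connecting* if $\Gamma_q$ tends to $u_+$ with $v>0$;
- *passing* if $\Gamma_q$ crosses $u=u_+$ with $v>0$.

Turning and passing are open conditions. A separatrix that has turned never reaches the opposite saddle, because its later arcs in $v>0$ lie under the first one.

If $q$ is connecting or passing, every $\tilde q>q$ is passing. Indeed, both saddles move to the left as the load grows, so $\Gamma_{\tilde q}$ starts above $\Gamma_q$. At a first contact (6) would give $\tilde p'-p'=(\tilde q-q)/p>0$, which is impossible. Hence there is at most one connecting load $q_c$. Smaller loads are turning and larger loads are passing.

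Sections 3.2 and 3.3 use the following hypothesis.

**(H)** *There is a connecting load with $0<q_c<q_*-2\gamma$. For $|q|\le q_c+2\gamma$, system (5) has no homoclinic loop and has exactly one closed orbit, which is hyperbolic and attracting.*

The two critical amplitudes will be

$$F_-=q_c+\gamma,\qquad F_+=q_*+\gamma. \tag{7}$$

### 3.2 Chaos between the critical amplitudes

An *upper solution* is a continuous, piecewise $C^2$ function with $\mathcal N[\bar u]\le f$ whose slope can jump only downwards. For a *lower solution* $\underline u$ both conditions are reversed.

An $nT$-periodic pair with $-R\le\underline u\le\bar u\le R$ encloses an $nT$-periodic solution. We give the argument because $\phi$ violates the usual quadratic growth condition [13]. Enlarge $V$ beyond the slopes of the pair. Let $\hat\phi$ equal $\phi$ on $[-V,V]$ and be constant on either side, and let $\hat u$ be the point of $[\underline u,\bar u]$ nearest to $u$. By Schauder's theorem,

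$$\ddot u-u=f-\hat\phi(\dot u)-2\hat u+\hat u^3$$

has an $nT$-periodic solution, since the right side is bounded. At a positive maximum of $u-\bar u$ there is no corner and the slopes agree, so $\ddot u-\ddot{\bar u}\ge u-\bar u>0$, a contradiction. Thus $u\le\bar u$, and likewise $u\ge\underline u$. At an extremum of $\dot u$ we have $|\hat\phi(\dot u)|<\phi(V)$ by (4). So $|\dot u|<V$ and $u$ solves (1). In particular, the constants $\pm R$ always enclose a $T$-periodic solution.

Call $D$ a *dip* if it is an upper solution on an interval $J$ of length at most $T/2$, decreases strictly from $R$ to a value $D(t_0)\in[-R,-r)$, and then increases strictly back to $R$.

**Criterion.** *If $F\le F_+$ and a dip exists, then for every sequence $(s_j)\in\{0,1\}^{\mathbb Z}$ there is a bounded solution with*

$$u(t_0+jT)\ge r\ \text{ if } s_j=0,\qquad u(t_0+jT)\le-r\ \text{ if } s_j=1. \tag{8}$$

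*Consequently $h\ge\ln2$.*

To prove this, extend $D$ to a $T$-periodic upper solution by the value $R$. Then $B(t)=-D(t-T/2)$ is a lower solution, because $\mathcal N$ is odd and $-f(t-T/2)=f(t)+2\gamma$. The constant $r$ is also a lower solution, because $\mathcal N[r]=q_*\ge F-\gamma$.

On the interval $|t-t_0-jT|\le T/2$ set

$$(\underline u,\bar u)=(\max(B,r),\,R)\ \text{ if } s_j=0,\qquad (\underline u,\bar u)=(B,\,D)\ \text{ if } s_j=1.$$

The pieces match at the ends of these intervals, where $B>r$ and $D=R$. They are ordered because $B=-R$ wherever $D<R$. This gives (8) for periodic sequences, and compactness gives it for all sequences. The solutions obeying (8) form a compact invariant set that factors onto the full two-shift, so $h\ge\ln 2$.

Now assume (H), let $F_-+\eta\le F\le F_+$, and put $q=q_c+\eta/2$. Since $-q$ is turning, the separatrix of (5) leaving $u_+$ with $v<0$ turns at some $u_1>u_-$. Take the orbit through $(d_0,0)$, where $u_-<d_0<\min(u_1,-r)$ and $d_0$ is close to $u_-$.

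In forward time this orbit follows $\Gamma_q$ over $u_+$. Beyond $u_+$ its velocity cannot vanish, so it reaches $R$. In backward time it stays below the separatrix of $u_+$, and it again moves monotonically towards $R$. If its speed on this part reaches the value at which $\phi=q_*$, continue it backwards at that constant speed, which gives $\mathcal N\le0$.

We obtain a function of the required shape with $\mathcal N[D]\le q$, whose duration is bounded independently of $F$ and $\Omega$. Since $f\ge q$ whenever $F(1-\cos\Omega t)\le\eta/2$, centring it at $t=0$ gives a dip for all small $\Omega$.

### 3.3 No chaos below the lower critical amplitude

Assume (H). Let $(F_n,\Omega_n)\to(F,\Omega)$, where either $\Omega=0$ and $F<F_-$, or $F=0$. We show that $h=0$ for large $n$.

Adding the phase $\theta$, with $\dot\theta=\Omega_n$, gives flows on $\mathbb R^2\times S^1$ that converge in $C^1$ on compact sets. Each orbit of the limit flow feels a constant load $q=-\gamma+F\cos\theta$, with $-q_c-2\gamma<q<q_c$.

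As $\theta$ varies, the source, the two saddles and the closed orbit sweep out three circles $\mathcal M_0,\mathcal M_+,\mathcal M_-$ and a torus $\mathcal M_1$. Tangent vectors to these manifolds change at most linearly in time, while normal vectors grow or decay exponentially. All four are therefore normally hyperbolic.

There is no loop and no connection from $u_-$ to $u_+$, and the closed orbit separates the source from the saddles. By the Poincaré–Bendixson theorem, every other bounded orbit runs from $\mathcal M_0$ or $\mathcal M_\pm$ to $\mathcal M_1$, or from $\mathcal M_+$ to $\mathcal M_-$. The four manifolds thus form a Morse decomposition of the set of bounded orbits.

Suppose that $h>0$ for infinitely many $n$. The variational principle gives ergodic measures of positive entropy. Their supports generate compact invariant sets $C_n$ of the flows. These are $\omega$-limit sets, and hence chain transitive.

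By (4), a subsequence of the $C_n$ converges in the Hausdorff metric to a compact invariant set of the limit flow. This set is also chain transitive, since chains in $C_n$ become chains in it after a slight increase of the jumps. A chain transitive set lies in a single Morse set [16]. So for large $n$, $C_n$ lies arbitrarily close to one of the four manifolds.

Under a $C^1$-small perturbation, a compact normally hyperbolic manifold persists as a $C^1$-close invariant manifold containing every orbit that stays in a fixed neighbourhood of it [17]. Hence $C_n$ meets the section $\theta=0$ inside a fixed point or an invariant circle. A homeomorphism of a point or a circle has zero entropy, which is a contradiction.

### 3.4 Large amplitude at a fixed frequency

Hypothesis (H) is not needed here or in Section 3.5. For $F\ge q_*$ put $u=F^{1/3}X$ and $\epsilon=F^{-2/3}$. Equation (1) becomes

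$$\epsilon\ddot X+b\dot X^3-\epsilon a\dot X=N(X)+\cos\Omega t,\qquad N(X)=X^3-\epsilon X-\gamma/F. \tag{9}$$

By (4), bounded solutions satisfy $|X|,|\dot X|\le C$, uniformly in $F$ and $\Omega$. The difference $w=X-\tilde X$ of two of them obeys

$$\epsilon\ddot w+d(t)\dot w-M(t)w=0, \tag{10}$$

where

$$d=b(\dot X^2+\dot X\dot{\tilde X}+\dot{\tilde X}^2)-\epsilon a\in[-\epsilon a,C],\qquad M=X^2+X\tilde X+\tilde X^2-\epsilon\ge\tfrac34X^2-\epsilon .$$

Fix $\Omega$, and suppose that there are two distinct bounded solutions for a sequence $F_n\to\infty$. Normalise their difference so that $\sup w_n=\|w_n\|=1$. By (3) and a shift through whole periods, there are $t_n\in[0,T]$ with $w_n(t_n)\to1$ and $\dot w_n(t_n)\to0$. Along a subsequence, $X_n\to X_\infty$ uniformly on $[0,2T]$.

Multiplying (9) by $\ddot X_n$ and integrating by parts gives $\epsilon\int_0^{2T}\ddot X_n^2\,dt\le C$. So $\epsilon\ddot X_n\to0$ in $L^2$, and $\dot X_n$ converges in measure. The limit $X_\infty$ is therefore a $C^1$ solution of

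$$b\dot X_\infty^3=X_\infty^3+\cos\Omega t .$$

Its zeros are simple unless $\cos\Omega t=0$, so they form a countable set. It follows that the measure of $S_n=\{t\in[0,2T]:M<0\}$ tends to zero. It also follows that $M\ge M_0>0$ on some fixed interval $I\subset[T,2T]$ for large $n$.

As long as $w_n\ge0$, variation of constants in (10) gives

$$\dot w_n(t)\ge-e^{2aT}\big(|\dot w_n(t_n)|+|S_n|\big)=-o(1),\qquad t_n\le t\le2T.$$

Hence $w_n\ge1-o(1)$ on this whole interval. On $I$, equation (10) then gives $\epsilon\ddot w_n\ge M_0/4$ whenever $|\dot w_n|\le p_0:=M_0/(4C)$. So $\dot w_n$ reaches $p_0$ within a time $O(\epsilon)$ and does not fall below it on the rest of $I$. At the end of $I$ we obtain $w_n\ge1+p_0|I|-o(1)>1$, a contradiction. The bounded solution is therefore unique for all large $F$.

### 3.5 The upper critical amplitude at low frequency

Fix $F_1>F_+$. In this subsection $c$, $C$ and $\lambda$ are positive constants independent of $F\ge F_1$ and of small $\Omega$.

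The local extreme values of $N$ lie in $[-\nu,\nu]$, where $\nu=F_+/F_1<1$. Let $\xi_-(y)$ and $\xi_+(y)$ be the smallest and largest roots of $N(X)=y$. Both increase with $y$, and for $|y|>\nu$ they coincide and are simple. Applying (3) to $\pm X$ with $\vartheta=\Omega$ gives

$$\xi_-\big(-\cos\Omega t-C\sqrt\Omega\big)\le X(t)\le\xi_+\big(-\cos\Omega t+C\sqrt\Omega\big). \tag{11}$$

Choose $\delta\in(0,\pi/8)$ with $\cos4\delta>\nu$. By (11), $M\ge c$ and $N'(X)\ge c$ whenever $\Omega t$ is within $4\delta$ of a multiple of $\pi$.

Suppose that $\epsilon\ddot z+d\dot z-Mz\ge0$ for $|t-t_*|\le\delta/\Omega$, with $|d|\le C$ and $M\ge c$. Comparison with $\cosh\lambda(t-t_*)$, where $\epsilon\lambda^2+C\lambda\le c$, gives

$$z(t_*)\le\chi\max|z|,\qquad \chi=2e^{-\lambda\delta/\Omega}. \tag{12}$$

Taking $z=\pm w$, we obtain

$$|w(t)|\le\chi\|w\|\quad\text{when $\Omega t$ is within $3\delta$ of a multiple of $\pi$.} \tag{13}$$

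Consider the half period $0\le\Omega t\le\pi$. The velocity $\dot X$ solves an equation of the form (10), with $M=N'(X)$ and right side $-\Omega\sin\Omega t$. Apply (12) to $z=c'\Omega-\dot X$, where $c'=\sin\delta/\max N'(X)$. This gives $\dot X\ge c\Omega$ for $\Omega t\in[2\delta,3\delta]\cup[\pi-3\delta,\pi-2\delta]$.

Put $t_1=2\delta/\Omega$ and $t_2=(\pi-2\delta)/\Omega$. Every bounded solution satisfies

$$X(t_1+\sigma)-X(t_1)\ge c\Omega\sigma,\qquad X(t_2)-X(t_2-\sigma)\ge c\Omega\sigma\qquad(0\le\sigma\le t_2-t_1). \tag{14}$$

For $\Omega\sigma\le\delta$ this follows from the velocity bound. For larger $\sigma$ it follows from (11), after decreasing $c$.

We now slide one solution along the other. With $\sigma_0=\chi\|w\|/(c\Omega)$, we claim that

$$\tilde X(t+\sigma)>X(t)\qquad\text{for }\sigma>\sigma_0,\quad t_1\le t\le t_2-\sigma. \tag{15}$$

By (13) and (14), this holds at both endpoints, and so it holds for $\sigma=t_2-t_1$. If it fails, take the largest $\sigma$ for which it fails. Then $\tilde X(t+\sigma)-X(t)$ has an interior minimum equal to zero. The positions and velocities agree there, and (9) gives

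$$\epsilon\big(\ddot{\tilde X}(t+\sigma)-\ddot X(t)\big)=\cos\Omega(t+\sigma)-\cos\Omega t<0 .$$

This is impossible at a minimum, which proves (15).

Since the velocities are bounded, (15) gives $w\le C\sigma_0$ on $[t_1,t_2-\sigma_0]$. On the rest of $[t_1,t_2]$ the same bound follows from (13) at $t_2$. Exchanging the two solutions bounds $-w$.

The other half periods are treated in the same way, since $X(t)\to-X(t+T/2)$ only changes the sign of $\gamma$. Together with (13), this yields

$$\|w\|\le C\Omega^{-1}e^{-\lambda\delta/\Omega}\|w\|.$$

Hence $w=0$ for small $\Omega$.

Collecting Sections 3.2–3.5, we arrive at the main result.

**Theorem.** *Let $a,b>0$, $\gamma\ge0$ and $\eta>0$, and let $F_\pm$ be given by (7).*

1. *At every frequency, (1) has exactly one bounded solution when $F$ is large enough. This solution is $T$-periodic, and $h=0$.*
2. *If $\Omega$ is small enough, the same holds for all $F\ge F_++\eta$.*

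*Under (H), in addition:*

3. *At every frequency, $h=0$ when $F$ is small enough. If $\Omega$ is small enough, $h=0$ for all $F\le F_--\eta$.*
4. *If $\Omega$ is small enough, $h\ge\ln2$ for all $F_-+\eta\le F\le F_+$.*

*Thus, under (H), the set of chaotic amplitudes converges to the interval $[F_-,F_+]$ as $\Omega\to0$.*

## 4 Results for the Vehicle Parameters

We now assume (2). Put $\ell=\sqrt{a/b}$ and $\mu=-\min_{v\ge0}\phi(v)=2a\ell/(3\sqrt3)$. Then $0.1675<\ell<0.16785$ and $\mu<0.00262$.

### 4.1 The connecting load

The load $q=0$ is turning. Otherwise (6) gives

$$\tfrac12p^2=\tfrac14(1-u^2)^2-\int_{-1}^u\phi(p)\,du\quad\text{on }[-1,1],\qquad\text{and so}\qquad \int_{-1}^1\phi(p)\,du\le0 .$$

Since $\phi(p)\ge-\mu$, the partial integrals are at most $2\mu$. For $|u|\le1/2$ we then have $p^2\ge9/32-4\mu>1/4$ and $\phi(p)>0.15$. The full integral exceeds $0.15-\mu>0$, a contradiction.

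Next take $q=0.192$. With $s=u+0.1$ and $Q=0.97-s^2$ we have $G=(s-0.3)Q$. The parabola $p=0.59\,Q$ joins the two saddles, and on it

$$pp'+\phi(p)+G\le Q\,[\,Y(s)-0.3237\,],\qquad Y(s)=0.3038\,s+0.2948\,Q^2. \tag{16}$$

On $s^2\le0.97$, the derivative $Y'=0.3038-1.1792\,sQ$ changes from positive to negative only once, between $s=0.29$ and $s=0.30$. Therefore

$$Y\le\max\{0.3038\cdot0.3+0.2948\cdot0.8859^2,\ 0.3038\cdot0.985\}<0.3226 .$$

The bracket in (16) is thus negative on the closed interval. At the left end, this shows that $\Gamma_q$ leaves the saddle more steeply than the parabola. In the interior, it shows that $\Gamma_q$ cannot cross the parabola. So $q=0.192$ is not turning. By openness there is a connecting load, with

$$0<q_c\le0.192,\qquad q_c+2\gamma<15/64<q_* . \tag{17}$$

### 4.2 The limit cycle

By symmetry it suffices to take $0\le q\le15/64$, that is, $0\le u_0\le1/4$. Let $U(u)=\int_{u_0}^uG\,du$ and $E=v^2/2+U$. Along an orbit, $dE=-\phi(|v|)\,|du|$. For $x\ge0$,

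$$W(x):=x^2\big(\tfrac{13}{16}-\tfrac x2-\tfrac{x^2}2\big)\le2U(u_0\pm x)\le x^2. \tag{18}$$

Consider a piece of orbit that starts with $v=0$, possibly at a saddle, and runs once in each direction over an interval in $[u_-,u_+]$ of length $L$. Suppose that it has no net loss of energy. Closed orbits and loops are pieces of this kind.

The total rise of $E$ along the piece is at most $2\mu L$, and the total fall is no greater. Hence $\rho^2:=2E_{\min}\ge2E_{\max}-4\mu L$. By (18), both arcs cover $|u-u_0|\le\rho$, and there $v^2\ge\rho^2-(u-u_0)^2$.

The inequality $(v-\ell)^2(v+2\ell)\ge0$ gives $\phi(v)\ge\frac23b(v^3-\ell^3)$ for $v\ge0$. Consequently

$$0\ge\int\phi(|v|)\,|du|\ge\tfrac43b\big(\tfrac{3\pi}8\rho^4-\ell^3L\big),$$

and so

$$2E_{\max}\le0.0634\sqrt L+0.0105\,L. \tag{19}$$

If $2E_{\max}<W(x)$, then $|u-u_0|<x$ on the piece and $L<2x$. Starting from $L\le u_+-u_-\le2$, we apply this three times:

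| $L\le$ | $2E_{\max}<$ | $x$ | $W(x)>$ |
|---|---|---|---|
| 2 | 0.1107 | 0.52 | 0.1128 |
| 1.04 | 0.0756 | 0.37 | 0.0765 |
| 0.74 | 0.0624 | 0.325 | 0.0630 |

Every such piece therefore lies in $|u|<0.575<r$. In particular, there are no loops.

The separatrix leaving $u_+$ with $v<0$ turns, because $-q$ is turning. By the estimate just proved it cannot return to $u=u_+$. It turns a second time and is then trapped between its two turning points. The Poincaré–Bendixson theorem gives a closed orbit.

Every closed orbit is hyperbolic and attracting, by a classical argument for Liénard systems [18]. We must show that $\oint\phi'(v)\,dt>0$.

The energy increases where $0<|v|<\ell$. Its minimum is therefore attained where $|v|\ge\ell$, and $E\ge\ell^2/2$ on the whole orbit. Hence $|v|\ge\ell$ on both arcs at $u=u_0$.

On the upper arc, $z=-G(u)$ decreases strictly because $|u|<r$, and $\dot v=z-\phi(v)$. So $v$ rises to a single maximum and then falls. The portion with $v\ge\ell$ contributes nonnegatively to the integral.

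On each of the two remaining portions, let $z_1$ be the value of $z$ at $v=\ell/\sqrt3$, where $\phi'$ changes sign. On the rising portion $z_1>0$, and on the falling portion $z_1<-\mu$. In both cases $z_1-\phi(v)\neq0$ on $[0,\ell]$, and the monotonicity of $z$ gives

$$\int\phi'(v)\,dt=\int_0^\ell\frac{\phi'(v)\,dv}{|z-\phi(v)|}>\int_0^\ell\frac{\phi'(v)\,dv}{|z_1-\phi(v)|}=0,$$

since $\phi(0)=\phi(\ell)=0$. The lower arc is treated in the same way.

All closed orbits surround the source. Two attracting ones would have a non-attracting one between them, so the closed orbit is unique. Together with (17), this proves (H). For the vehicle of [2] the limiting window is therefore $[F_-,F_+]$, with $F_-<0.213$ and $F_+\approx0.405$.

### 4.3 An explicit chaotic region

The Criterion also gives a non-asymptotic statement:

$$h\ge\ln2\qquad\text{for all}\quad 0.33\le F\le0.405,\quad 0<\Omega\le0.1. \tag{20}$$

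In this range $F\le F_+$ and $R<1.17$. We build a dip from three pieces.

*First piece.* Let $D=-1+0.1(t-t_0)^2$, descending from $R$ to $-1$ and rising again to $-0.92$. It lasts less than $5.56$.

- Where $D\le0$, we have $D-D^3\le0$ and $\dot D<0.179$, so $\phi(\dot D)<0.003$.
- Where $0\le D\le0.3$, we have $\dot D<-0.63$, so $\phi(\dot D)<-0.3$.
- Where $D\ge0.3$, we have $\dot D<-0.72$, so $\phi(\dot D)<-q_*$.

Thus $\mathcal N[D]<0.203$ on this piece.

*Second piece.* Let $\dot D=0.59\,Q(D)$, from $-0.92$ to $0.8$. By (16), $\mathcal N[D]\le0.192$. The duration is

$$\frac{\operatorname{artanh}(0.82/\sqrt{0.97})+\operatorname{artanh}(0.9/\sqrt{0.97})}{0.59\sqrt{0.97}}<4.73 .$$

*Third piece.* Let $\dot D=0.09$, from $0.8$ to $R$. It lasts less than $4.12$. Here $\phi(\dot D)<0$, so $\mathcal N[D]\le0.288$. After a time $1.12$ we have $D\ge0.9$ and $\mathcal N[D]\le0.171$.

The slope drops at both junctions, from $0.1789$ to $0.1756$ and from $0.0944$ to $0.09$. Place the second junction at $t=2.2$. Then $J\subset[-8.1,6.4]$, whose length is less than $T/2$. On this interval

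$$f\ge0.33\cos0.81-0.0202>0.207 .$$

On $[2.2,3.32]$, where the larger load is needed,

$$f\ge0.33\cos0.332-0.0202>0.291 .$$

So $D$ is a dip, and (20) follows.

### 4.4 Comparison with the Melnikov amplitude

In the present variables the critical amplitude of [2] is

$$F_M=\frac{\left|\int\dot z\,\phi(\dot z)\,dt\right|}{\left|\int\dot z\sin\Omega t\,dt\right|},$$

where $z=u-u_-$ is the even homoclinic solution of the undamped equation with load $-\gamma$. It satisfies

$$\dot z^2=\tfrac12z^2\big[(\bar z-z)^2-\Delta^2\big],\qquad \bar z=-2u_-\in(1.9794,1.9796),\qquad \Delta^2=2-\tfrac12\bar z^2\in(0.0405,0.0410).$$

Integrating by parts, the denominator is at most

$$\Omega\int z\,dt=2\sqrt2\,\Omega\operatorname{arcosh}(\bar z/\Delta)<8.43\,\Omega .$$

For the numerator we use $(y^2-\Delta^2)^{3/2}\ge y^3-\frac32\Delta^2y$ for $y\ge\Delta$, whose right side is nonpositive for $0\le y\le\Delta$. On the rising half of the orbit this gives

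$$\int\dot z^3\,dz\ge2^{-3/2}\Big(\frac{\bar z^7}{140}-\frac{3\Delta^2\bar z^5}{40}\Big)>0.267,\qquad \int\dot z\,dz\le\frac{\bar z^3}{6\sqrt2}<0.915 .$$

The numerator therefore exceeds $0.69$, and

$$F_M>0.08/\Omega . \tag{21}$$

Throughout the region (20), chaos thus occurs at no more than $0.51F_M$. By (21) and part 2 of the Theorem, at sufficiently low frequency every amplitude above $F_M$ gives exactly one bounded solution. This does not conflict with Melnikov's theorem, which concerns vanishing damping and excitation at a fixed frequency.

## 5 Summary and Conclusions

We have studied the quarter-car model of [2] at its actual damping. At every frequency the chaotic amplitudes are bounded away from zero and from infinity. As the frequency decreases, they converge to the interval

$$\frac{q_c+\gamma}{\sqrt\kappa}\le A\Omega^2\le\frac{q_*+\gamma}{\sqrt\kappa}.$$

The lower edge is set by a heteroclinic connection of the damped system under constant load, and the upper edge by the fold of the spring characteristic. Gravity shifts both edges by the same amount. Chaos is proved explicitly for $\Omega\le0.1$ and $0.242\ \mathrm m\le A\Omega^2\le0.295\ \mathrm m$. At sufficiently low frequency the chaotic amplitudes and the amplitudes above the Melnikov value are disjoint.

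As with a Melnikov horseshoe, the chaotic set found here need not be an attractor. Near the main resonance the Theorem confines chaos to a bounded window but does not locate its edges, and the attractor simulated in [2] at $\Omega=0.8$ remains a numerical observation.
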